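\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}

\newcommand{\BN}{{\mathbb{N}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\gep}{\epsilon}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\U}{\operatorname{U}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rems}[prop]{Remarks}

\begin{document}

\title[Limits of finite homogeneous spaces]{Limits of finite homogeneous spaces via the distance operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Which spaces are limits of finite homogeneous metric spaces? Gelander \cite{G}, prompted by a question of Benjamini about the sphere $S^2$, gave a complete answer. This note contains a short direct proof of his theorem.

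A metric space is \emph{homogeneous} if its isometry group is transitive. Call a complete metric space \emph{approximable} if some sequence of finite homogeneous metric spaces converges to it in the Gromov--Hausdorff sense.

\begin{thm}[Gelander]\label{thm}
For a metric space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is approximable.
\item Some compact group $G$ of isometries of $X$ is transitive and has abelian identity component $G^\circ$.
\end{enumerate}
\end{thm}

The commutativity of $G^\circ$ can be seen before passing to the limit. For an isometry $g$ of a compact metric space $Y$, write $|g|=\max_{y\in Y}d(gy,y)$.

\begin{prop}\label{prop}
Let $Y$ be a finite homogeneous metric space which is covered by $N$ closed balls of radius $\gep>0$. Let $\Delta$ be the group generated by the isometries $g$ of $Y$ with $|g|<\gep/(2N)$. Then $|aba^{-1}b^{-1}|\le 6\gep$ for all $a,b\in\Delta$.
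\end{prop}

\begin{rems}
1. The proof in \cite{G} maps the finite isometry groups to a limit group by approximate homomorphisms, and uses the structure theory of compact groups to reduce to a theorem of Turing \cite{T} on finite approximations of Lie groups. Turing's theorem is in turn proved by replacing approximate representations with exact ones and applying Jordan's theorem on finite linear groups. Conant, Hrushovski and Pillay \cite[\S2]{CHP} give a short version of this step, based on Kazhdan's stability theorem \cite{K}. Benjamini's recent bounds for spheres \cite{B} also rely on \cite{K}. Another proof of Turing's theorem \cite{NST} depends on the classification of finite simple groups.

\medskip
\noindent
2. The point of the present proof is that approximate representations need never appear. The dominant eigenspaces of the distance matrix of $Y$ already carry an exact representation, which is Lipschitz and has a small kernel (Lemma \ref{lem:rep}). Proposition \ref{prop} follows from this and an elementary fact about unitary matrices, proved below. The theorems of Turing, Kazhdan and Jordan are not invoked, and the implication $(1)\Rightarrow(2)$ needs no Lie theory. Lemma \ref{lem:rep} also serves for the converse, where a single averaging formula replaces the algebraic groups used in \cite{G}.

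\medskip
\noindent
3. The individual techniques are known. Truncating the spectrum of an invariant integral operator is the method of Peter and Weyl \cite{PW}, and Turing also used harmonic analysis on the finite groups. Eigenfunctions of the distance kernel are used in \cite{MOS} to map metric measure spaces to Euclidean spaces. Lemma \ref{lem:frob} is the commutator argument of Bieberbach and Frobenius from their proof of Jordan's theorem (see \cite{F} and \cite[\S36]{CR}). The statement of Lemma \ref{lem:finite} is in \cite[\S3]{G} (compare \cite{BS} and \cite{AGG}), and we prove it by the usual averaging argument from the cohomology of finite groups. The limit group is formed with an ultrafilter, as in \cite[\S2.1]{BFT}, and the converse passes through an orbit space of $X$, as in \cite{G}.
\end{rems}

\section{A spectral argument}

Groups of isometries carry the topology of uniform convergence. If $Y$ is compact then $\Isom(Y)$ is compact by the Arzel\`a--Ascoli theorem, and its topology is given by the metric $|g^{-1}h|$. Balls in $Y$ are closed, and the norm of an operator is its operator norm.

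\begin{lem}\label{lem:rep}
Let $G$ be a compact transitive group of isometries of a compact metric space $Y$, and suppose that $Y$ is covered by $N$ balls of radius $\gep>0$. Then there is a finite dimensional unitary representation $\rho:G\to\U(V)$ such that for every $g\in G$:
\begin{itemize}
\item[(a)] $\|\rho(g)-1\|\le N|g|/\gep$. In particular, $\rho$ is continuous.
\item[(b)] If $\rho(g)=1$ then $|g|\le 6\gep$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mu$ be the $G$-invariant probability measure on $Y$ obtained by pushing forward Haar measure. By transitivity all $\gep$-balls have the same measure, which must be at least $1/N$. On the complex Hilbert space $L^2(Y,\mu)$ consider the operators
$$
 U_gf(x)=f(g^{-1}x),\qquad Df(x)=\int_Y d(x,y)f(y)\,d\mu(y).
$$
(For finite $Y$, $D$ is just the normalized distance matrix.) The function $d$ is bounded, real, symmetric and $G$-invariant, so $D$ is compact and self-adjoint and commutes with the unitary operators $U_g$. Put $\sigma=\gep/N$, and let $V$ be the sum of the eigenspaces of $D$ for the eigenvalues of absolute value greater than $\sigma$. By the spectral theorem $V$ is finite dimensional and $\|D|_{V^\perp}\|\le\sigma$. Since $V$ is $G$-invariant, we may set $\rho(g)=U_g|_V$. Both claims come from the operator $D_g=(U_g-1)D$, whose integral kernel is
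$$
 k_g(x,y)=d(g^{-1}x,y)-d(x,y).
$$

(a) By the triangle inequality $k_g$ takes values in $[-|g|,|g|]$, so $\|D_g\|\le|g|$. Every $v\in V$ is of the form $Dw$ with $\|w\|\le\|v\|/\sigma$. Hence
$$
 \|(U_g-1)v\|=\|D_gw\|\le |g|\,\|v\|/\sigma .
$$

(b) If $\rho(g)=1$ then $D_g$ vanishes on $V$, so $\|D_g\|\le 2\|D|_{V^\perp}\|\le 2\sigma$. Choose $p\in Y$ with $d(g^{-1}p,p)=|g|$, and let $B$ be the $\gep$-ball around $p$. For $x,y\in B$ we have $d(g^{-1}x,y)\ge|g|-2\gep$ and $d(x,y)\le2\gep$, so $k_g(x,y)\ge|g|-4\gep$. Thus
$$
 (|g|-4\gep)\,\mu(B)^2\le\langle D_g1_B,1_B\rangle\le 2\sigma\mu(B),
$$
which gives $|g|\le4\gep+2\sigma N=6\gep$.
\end{proof}

\section{Finite unitary groups}

In this section $V$ is a finite dimensional complex Hilbert space.

\begin{lem}[Bieberbach, Frobenius]\label{lem:frob}
In a finite group $F\le\U(V)$, any two elements $a,b$ with $\|a-1\|<\frac12$ and $\|b-1\|<\frac12$ commute.
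\end{lem}

\begin{proof}
Suppose not. Keeping $a$ fixed, we may assume that $\|b-1\|$ is minimal among the elements of $F$ which do not commute with $a$. Put $a'=bab^{-1}\ne a$. Then
\begin{align*}
 \|a^{-1}a'-1\|=\|ba-ab\|&=\|(b-1)(a-1)-(a-1)(b-1)\|\\
 &\le2\|a-1\|\,\|b-1\|<\|b-1\|.
\end{align*}
By minimality $a^{-1}a'$ commutes with $a$, and hence so does $a'$. Being distinct commuting unitaries, $a$ and $a'$ have a common unit eigenvector $v$ with $av=\lambda v$, $a'v=\lambda'v$ and $\lambda\neq\lambda'$. Now $b^{-1}v$ is a $\lambda'$-eigenvector of $a$, so it is orthogonal to $v$. Therefore $\|b-1\|\ge\|v-b^{-1}v\|=\sqrt2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Apply Lemma \ref{lem:rep} to the finite group $\Isom(Y)$. By (a), each generator $g$ of $\Delta$ satisfies $\|\rho(g)-1\|<\frac12$, so $\rho(\Delta)$ is abelian by Lemma \ref{lem:frob}. Commutators of elements of $\Delta$ thus lie in $\ker\rho$, and (b) applies to them.
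\end{proof}

The next lemma is needed only for $(2)\Rightarrow(1)$.

\begin{lem}\label{lem:finite}
Let $L\le\U(V)$ be a closed subgroup having a torus $T\cong(\BR/\BZ)^r$, $r\ge0$, as a normal subgroup of finite index $m$. Then there are finite subgroups $\Lambda_1\le\Lambda_2\le\cdots$ of $L$ whose union is dense in $L$.
\end{lem}

\begin{proof}
Choose a representative $s(q)$ of each coset $q\in L/T$, and define $c:L\to T$ by
$$
 c(g)=\prod_{q\in L/T}g\,s(q)\,s(gq)^{-1}.
$$
Every factor lies in $T$, so their order is irrelevant. Multiplying the identities
$$
 gh\,s(q)\,s(ghq)^{-1}=g\big(h\,s(q)\,s(hq)^{-1}\big)g^{-1}\cdot g\,s(hq)\,s(ghq)^{-1}
$$
over all $q$ gives
$$
 c(gh)=g\,c(h)\,g^{-1}\cdot c(g).
$$
As $T$ is abelian, it follows that $\Lambda_k=\{g\in L:c(g)^{k!}=1\}$ is a subgroup, and clearly $\Lambda_k\le\Lambda_{k+1}$. For $t\in T$ we have $c(t)=t^m$. Hence $\Lambda_k\cap T$ is finite, and so is $\Lambda_k$. Also, $\bigcup_k\Lambda_k$ contains every torsion element of $T$, and these are dense in $T$. Finally, $c(tg)=t^mc(g)$ and every element of $T$ is an $m$-th power, so $\Lambda_1$ meets every coset $Tg$. Thus $\bigcup_k\Lambda_k$ is dense in $L$.
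\end{proof}

\section{Finishing the proof of the theorem}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
Let $X_n\to X$, with $X_n$ finite and homogeneous. Then $X$ is totally bounded and complete, hence compact. There are numbers $\eta_n\to0$ and maps $\phi_n:X_n\to X$ which change distances by at most $\eta_n$ and have $\eta_n$-dense images. Fix a non-principal ultrafilter $\omega$ on $\BN$, and for $(x_n)\in\prod X_n$ put $[x_n]=\lim_\omega\phi_n(x_n)\in X$. Every point of $X$ has this form, and $d([x_n],[y_n])=\lim_\omega d(x_n,y_n)$. Hence the rule $(g_n)\cdot[x_n]=[g_nx_n]$ defines a homomorphism
$$
 \pi:\prod\Isom(X_n)\to\Isom(X),\qquad\text{with}\quad |\pi((g_n))|=\lim\nolimits_\omega|g_n| .
$$
(For the inequality $\ge$, take $x_n$ with $d(g_nx_n,x_n)=|g_n|$.) The image $\Gamma$ of $\pi$ is transitive because each $X_n$ is homogeneous. Its closure $G$ is therefore a compact transitive group, and it remains to show that $G^\circ$ is abelian.

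Fix $\gep>0$ and cover $X$ by $N$ balls of radius $\gep/2$. For all large $n$, $X_n$ is covered by $N$ balls of radius $\gep$. Let $\Delta_n\le\Isom(X_n)$ and $\Delta\le\Gamma$ be the subgroups generated by the elements $g$ with $|g|<\gep/(2N)$. Each generator of $\Delta$, and hence each element of $\Delta$, has the form $\pi((g_n))$ with $g_n\in\Delta_n$ for $\omega$-almost all $n$. So Proposition \ref{prop} yields
$$
 |aba^{-1}b^{-1}|\le6\gep
$$
for all $a,b\in\Delta$, and by continuity for all $a,b\in\overline\Delta$. Since $\Gamma$ is dense in $G$, the subgroup $\overline\Delta$ contains the neighborhood $\{g\in G:|g|<\gep/(2N)\}$ of the identity. It is thus open and closed in $G$, and so contains $G^\circ$. The inequality therefore holds for all $a,b\in G^\circ$ and all $\gep>0$, which means that $G^\circ$ is abelian.
\end{proof}

For the converse we use the following textbook facts (see \cite{HM}). A continuous surjective homomorphism of compact groups maps the identity component onto the identity component. A closed subgroup of $\U(V)$ is a compact Lie group, so its identity component has finite index and, if abelian, is a torus.

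\begin{proof}[Proof of $(2)\Rightarrow(1)$]
Being an orbit of $G$, the space $X$ is compact. Fix $\gep>0$, take $\rho$ from Lemma \ref{lem:rep}, and put $K=\ker\rho$ and $L=\rho(G)\cong G/K$. Give the orbit space $X'=K\backslash X$ the metric $d'(Kx,Ky)=\min_{g\in K}d(gx,y)$. By Lemma \ref{lem:rep}(b), the projection $X\to X'$ changes distances by at most $6\gep$, so $d_{GH}(X,X')\le3\gep$. The group $L$ acts continuously and transitively on $X'$ by isometries.

Since $L^\circ=\rho(G^\circ)$ is abelian, it is a torus of finite index in $L$. Take the finite groups $\Lambda_k$ from Lemma \ref{lem:finite} and a point $p\in X'$. The orbits $\Lambda_kp$, with the metric $d'$, are finite homogeneous spaces. They increase with $k$ and have dense union, so by compactness one of them is $\gep$-dense in $X'$. This orbit is within Gromov--Hausdorff distance $4\gep$ of $X$. As $\gep$ was arbitrary, $X$ is approximable.
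\end{proof}

\begin{thebibliography}{999999}

\bibitem[AGG01]{AGG} M.A. Alekseev, L.Yu. Glebskii, E.I. Gordon, On approximation of groups, group actions and Hopf algebras, J. Math. Sci. 107 (2001), no. 5.

\bibitem[B26]{B} I. Benjamini, The uniform Gromov--Hausdorff gap problem for approximating spheres by finite homogeneous spaces, arXiv:2608.01156.

\bibitem[BFT12]{BFT} I. Benjamini, H. Finucane, R. Tessera, On the scaling limit of finite vertex transitive graphs with large diameter, arXiv:1203.5624.

\bibitem[BS64]{BS} A. Borel, J.-P. Serre, Th\'eor\`emes de finitude en cohomologie galoisienne, Comment. Math. Helv. 39 (1964), 111--164.

\bibitem[CHP23]{CHP} G. Conant, E. Hrushovski, A. Pillay, Compactifications of pseudofinite and pseudo-amenable groups, arXiv:2308.08440.

\bibitem[CR62]{CR} C.W. Curtis, I. Reiner, \emph{Representation Theory of Finite Groups and Associative Algebras}, Interscience, 1962.

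\bibitem[F1911]{F} G. Frobenius, \"Uber den von L. Bieberbach gefundenen Beweis eines Satzes von C. Jordan, Sitzungsber. Preuss. Akad. Wiss. (1911), 241--248.

\bibitem[G13]{G} T. Gelander, Limits of finite homogeneous metric spaces, Enseign. Math. (2) 59 (2013), 195--206; arXiv:1205.6553.

\bibitem[HM06]{HM} K.H. Hofmann, S.A. Morris, \emph{The Structure of Compact Groups}, 2nd ed., de Gruyter, 2006.

\bibitem[K82]{K} D. Kazhdan, On $\gep$-representations, Israel J. Math. 43 (1982), 315--323.

\bibitem[MOS19]{MOS} C. Maria, S. Oudot, E. Solomon, Intrinsic topological transforms via the distance kernel embedding, arXiv:1912.02225.

\bibitem[NST17]{NST} N. Nikolov, J. Schneider, A. Thom, Some remarks on finitarily approximable groups, arXiv:1703.06092.

\bibitem[PW27]{PW} F. Peter, H. Weyl, Die Vollst\"andigkeit der primitiven Darstellungen einer geschlossenen kontinuierlichen Gruppe, Math. Ann. 97 (1927), 737--755.

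\bibitem[T38]{T} A.M. Turing, Finite approximations to Lie groups, Ann. of Math. (2) 39 (1938), 105--111.

\end{thebibliography}
\end{document}
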